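# Chern–Simons invariants, Floer homology, and 0-concordance of knotted surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Joseph showed that the Alexander ideal defines a homomorphism from the 0-concordance monoid of surface knots to an ideal class monoid. We factor it through a nonabelian homomorphism that detects every fibered 2-knot whose closed fiber is not a connected sum of copies of $S^1\times S^2$. It follows that every invertible fibered 2-knot is homotopy-ribbon, and that no $n$-twist spin of a nontrivial knot is 0-slice or invertible when $|n|\ge2$. We also show that if two fibered 2-knots with rational homology sphere fibers are 0-concordant, then the fibers have isomorphic Heegaard Floer homology. This classifies 2-twist spins of two-bridge knots, and their connected sums, up to 0-concordance.

## 1. Introduction

A *surface knot* is a smooth closed connected oriented surface in $S^4$. It is a *2-knot* if it is a sphere. A concordance between surface knots of genus $g$ is a *0-concordance* if each regular level consists of one surface of genus $g$ and some spheres. The 0-concordance classes form a commutative monoid $\mathscr C_0$ under connected sum.

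Following [J], we call $K$ *0-slice* if it is 0-concordant to an unknotted surface, and *invertible* if $K\#J$ is 0-slice for some surface knot $J$ of any genus. Put $\Lambda=\mathbb Z[t^{\pm1}]$ and $\mathbb F=\mathbb Z/2$.

The *closed fiber* of a fibered 2-knot is its fiber capped with a ball. For $n\ne0$, the $n$-twist spin $\tau^nk$ of a classical knot $k$ is fibered, and its closed fiber is the cyclic branched cover $\Sigma_{|n|}(k)$ [Zee]. We orient $\tau^nk$ accordingly.

### Previous results

The strongest previous obstructions to 0-concordance of 2-knots that I know of are the following.

* **Sunukjian** [Su] showed that the $d$-invariant of a rational homology sphere Seifert hypersurface, in its induced spin structure, is a 0-concordance invariant.
* **Dai and Miller** [DM] showed that the spin rational homology cobordism class of such a hypersurface is an invariant. They asked whether the monoid of 2-knots has torsion.
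* **Joseph** [J, Theorem 1.1] showed that the Alexander ideal induces a homomorphism $\Delta$ from $\mathscr C_0$ to the ideal class monoid of $\Lambda$. He deduced that if $\det k\neq1$, then infinitely many twist spins of $k$ are not invertible. He asked whether every 0-slice 2-knot is ribbon, and whether any nontrivial class is invertible.

All these obstructions vanish on $\tau^2k$ when $k$ is slice and has Alexander polynomial $1$, as the Kinoshita–Terasaka knot does.

### New results

Let $\mathcal T$ be the monoid of isomorphism classes of $\Lambda$-modules of finite cardinality, under direct sum. Let $\mathcal P$ be the monoid of finite subsets of $\mathbb R/\mathbb Z$ containing $0$, under $S+S'=\{s+s': s\in S,\ s'\in S'\}$. Neither monoid has a nontrivial unit.

**Theorem A.** There is a homomorphism
$$\Psi=(T,(S_m)_{m\ge5}):\mathscr C_0\longrightarrow \mathcal T\times\prod_{m\ge5}\mathcal P,$$
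trivial on unknotted surfaces, with the following properties.

1. Joseph's homomorphism factors through $\Psi$: the class $\Delta(K)$ is that of the Fitting ideal $\operatorname{Fitt}_0T(K)$.
2. If $K$ is a fibered 2-knot with closed fiber $Y$, then $\Psi(K)$ is trivial if and only if $Y\cong\#^g(S^1\times S^2)$ for some $g\ge0$.

A 2-knot is *homotopy-ribbon* if it bounds a 3-ball in $B^5$ whose exterior is built from handles of index at most two. Cochran proved that a fibered 2-knot is homotopy-ribbon exactly when its closed fiber is $\#^g(S^1\times S^2)$; see [C] and [LM, §3].

**Corollary B.** Every invertible fibered 2-knot is homotopy-ribbon. For every nontrivial knot $k$ and every $|n|\ge2$, the 2-knot $\tau^nk$ is not invertible. In particular, no positive multiple of $\tau^nk$ is 0-slice.

The second theorem distinguishes nontrivial classes from each other. Floer homology is taken over $\mathbb F$.

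**Theorem C.**

1. There is a 0-concordance invariant $h(K)\in\mathbb Q_{\ge0}$ of arbitrary 2-knots such that
$$h(K)=2^{-b_1(Y)}\dim\widehat{HF}(Y)$$
whenever $K$ is fibered with closed fiber $Y$.
2. Let $K_0,K_1$ be 0-concordant fibered 2-knots whose closed fibers $Y_0,Y_1$ are rational homology spheres. Then there is an affine bijection $\psi:\mathrm{Spin}^c(Y_0)\to\mathrm{Spin}^c(Y_1)$ such that, for every $\mathfrak s$,
$$HF^+(Y_0,\mathfrak s)\cong HF^+(Y_1,\psi\mathfrak s)$$
as absolutely graded $\mathbb F[U]$-modules.

**Corollary D.** If $k,k'$ are alternating knots and $\tau^2k$ is 0-concordant to $\tau^2k'$, then $k$ and $k'$ are mutants. The 2-twist spins of nontrivial prime alternating knots, one from each mutation class, freely generate a free commutative submonoid of $\mathscr C_0$. In particular, so do the 2-twist spins of all nontrivial two-bridge knots.

Mirror images are not identified here. For example, $8_8$ and $8_9$ are slice two-bridge knots of determinant $25$. The three earlier invariants agree on their 2-twist spins, which Corollary D distinguishes.

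The questions of Joseph and Dai–Miller are not settled here for arbitrary 2-knots. For fibered 2-knots our conclusion is "homotopy-ribbon", which may be weaker than "ribbon".

### Sources of the methods

The use of the Gerstenhaber–Rothaus theorem for ribbon concordance is due to Gordon [Go]; see also [DLVW]. Taniguchi [T] introduced sets of $SU(2)$ Chern–Simons values as invariants of 2-knots, using finite cyclic covers, and showed that they are trivial for ribbon knots. The module $T(K)$ is classical. For 2-knots, Ogasa [O] proved the closely related fact that it is invariant under ribbon-moves.

The stable image in §5 follows the Turaev–Viro construction as developed by Gilmer [Gi]; compare Levine–Ruberman [LR]. The use of surgery on loops in Floer theory follows [DLVW].

## 2. Ribbon concordance and the module $T$

Write $X_K$ for the exterior of $K$. A tilde denotes the infinite cyclic cover. Write $K\to J$ for a ribbon concordance, that is, one whose critical points have index $0$ or $1$ when read from $K$ to $J$. We use two standard facts; see [Su] and [J, §2].

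**(R1)** If $K_0$ and $K_1$ are 0-concordant, there are ribbon concordances $K_0\to J\leftarrow K_1$.

**(R2)** The exterior $E$ of a ribbon concordance $K\to J$ is a homology cobordism from $X_K$ to $X_J$ with product side boundary. It is obtained from $X_K\times I$ by adding $n$ 1-handles and $n$ 2-handles, for some $n$. Dually, it is obtained from $X_J\times I$ by adding 3- and 4-handles, so $\pi_1X_J\cong\pi_1E$.

By (R1), a quantity is a 0-concordance invariant as soon as ribbon concordances preserve it.

The chain complex of $(\widetilde E,\widetilde X_K)$ is a square matrix $P(t):\Lambda^n\to\Lambda^n$ with $\det P(1)=\pm1$. Thus $P(t)$ is injective, and it remains injective modulo every prime. Its cokernel $Q$ therefore has no $\mathbb Z$-torsion. Writing $\mathcal A(K)=H_1(\widetilde X_K)$ for the Alexander module, we get an exact sequence
$$0\to\mathcal A(K)\to\mathcal A(J)\to Q\to0. \tag{1}$$

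Let $T(K)$ be the $\mathbb Z$-torsion submodule of $\mathcal A(K)$. The map $t-1$ is an automorphism of the finitely generated module $\mathcal A(K)$, and hence of $T(K)$. A finitely generated $(\mathbb Z/p)[t^{\pm1}]$-module on which $t-1$ is onto is finite. Since $T(K)$ is killed by a nonzero integer, it follows that $T(K)$ is finite.

**Proposition 2.1.** $T$ defines a homomorphism $\mathscr C_0\to\mathcal T$, and $\Delta(K)=[\operatorname{Fitt}_0T(K)]$.

*Proof.* Since $Q$ has no $\mathbb Z$-torsion, (1) gives $T(K)\cong T(J)$. Additivity follows from $\mathcal A(K\#J)\cong\mathcal A(K)\oplus\mathcal A(J)$.

Put $\mathcal B=\mathcal A(K)/T(K)$. The ring $\Lambda$ is regular of dimension two. Each maximal ideal contains a prime integer, and that integer is a nonzerodivisor on $\mathcal B$. By the Auslander–Buchsbaum formula, $\mathcal B$ has projective dimension at most one.

Finitely generated projective $\Lambda$-modules are stably free, and $\mathcal B$ is a torsion $\Lambda$-module. So $\mathcal B$ has a square presentation matrix $D$ with $\det D\ne0$. If $D'$ presents $T(K)$, with relations as columns, then $\mathcal A(K)$ has a presentation matrix
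$$\begin{pmatrix}D'&*\\0&D\end{pmatrix}.$$
A nonzero maximal minor must use every column of $D$. Hence the Alexander ideal $\operatorname{Fitt}_0\mathcal A(K)$ equals $(\det D)\operatorname{Fitt}_0T(K)$. ∎

## 3. The Chern–Simons homomorphisms

### 3.1 Definition

For $m\ge5$, let $\lambda\in H^4(B\mathrm{Spin}(m);\mathbb Z)$ be the generator with $2\lambda=p_1$. Its reduction mod $2$ is $w_4$ [Th].

Let $N$ be a connected complex. A representation $\rho:\pi_1N\to\mathrm{Spin}(m)$ has a Cheeger–Chern–Simons class $\hat\lambda(\rho)\in H^3(N;\mathbb R/\mathbb Z)$ with the following properties [CS].

**(C1)** It is natural in $N$, is invariant under conjugation, and vanishes for trivial $\rho$.

**(C2)** Its Bockstein in $H^4(N;\mathbb Z)$ is, up to sign, the class $\lambda$ of the associated flat bundle.

**(C3)** Suppose that $\rho_0,\rho_1$ are the holonomies of two flat connections on the same bundle over a closed oriented 3-manifold $Y$. Join them by any path of connections, regarded as a connection $\mathbb A$ over $I\times Y$. Then
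$$\langle\hat\lambda(\rho_1)-\hat\lambda(\rho_0),[Y]\rangle=\tfrac12\int_{I\times Y}p_1(\mathbb A)\pmod{\mathbb Z}.$$

For $v\in H_3(N;\mathbb Z)$ put
$$S_m(N,v)=\{\langle\hat\lambda(\rho),v\rangle:\rho\in\operatorname{Hom}(\pi_1N,\mathrm{Spin}(m))\}.$$
For a closed connected oriented 3-manifold $Y$, put $S_m(Y)=S_m(Y,[Y])$.

The integrand in (C3) vanishes on a path of flat connections. So the Chern–Simons value is constant on each of the finitely many components of the real algebraic set $\operatorname{Hom}(\pi_1Y,\mathrm{Spin}(m))$, and $S_m(Y)$ is finite. Every $v\in H_3(N;\mathbb Z)$ is represented by a map from some such $Y$, and then $S_m(N,v)\subset S_m(Y)$. Hence $S_m(N,v)\in\mathcal P$.

For a surface knot $K$, let
$$N_K=\widetilde X_K\cup\operatorname{Cone}(\partial\widetilde X_K).$$
Choose a smooth map $X_K\to S^1$ of degree one on the meridian, and lift it to a proper map $\widetilde X_K\to\mathbb R$. A generic level set defines a class
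$$v_K\in H_3(\widetilde X_K,\partial\widetilde X_K)=H_3(N_K).$$
Any two of these proper maps are properly homotopic, so $v_K$ is well defined. Set
$$S_m(K)=S_m(N_K,v_K).$$

For an unknotted surface, $N_K$ is simply connected and $S_m(K)=\{0\}$. If $K$ is a fibered 2-knot with closed fiber $Y$, then $(N_K,v_K)\simeq(Y,[Y])$, so
$$S_m(K)=S_m(Y). \tag{2}$$

### 3.2 Invariance and additivity

The theorem of Gerstenhaber and Rothaus [GR] states the following. A system of $s$ equations in $s$ unknowns, with coefficients in a compact connected Lie group $G$, has a solution in $G$ whenever its matrix of exponent sums has nonzero determinant.

**Lemma 3.1.** Let $E$ be the exterior of a ribbon concordance $K\to J$, and let $G$ be a compact connected Lie group. Every homomorphism $\rho:\pi_1\widetilde X_K\to G$ extends to $\pi_1\widetilde E$.

*Proof.* Lifting the handles in (R2) gives
$$\pi_1\widetilde E=\big(\pi_1\widetilde X_K*\langle z_{i,k}\rangle\big)/\langle\!\langle r_{i,k}\rangle\!\rangle,\qquad 1\le i\le n,\quad k\in\mathbb Z.$$
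The matrix of exponent sums of the $z_{i,k}$ in the relators is $P(t)$, viewed as a map of free abelian groups. This map is injective.

Consequently any $s$ of the relators have linearly independent exponent vectors. Choose $s$ unknowns giving a nonzero minor and set all the others equal to $1$. By [GR], the chosen relators, with coefficients evaluated by $\rho$, have a common solution in $G$.

Each relator defines a closed subset of the compact space $\prod_{i,k}G$. We have shown that these subsets have the finite intersection property. A point of their intersection gives the extension. ∎

**Proposition 3.2.** Each $S_m$ defines a homomorphism $\mathscr C_0\to\mathcal P$.

*Proof.* Let $K\to J$ have exterior $E$. Form $N_E$ from $\widetilde E$ by coning off its side boundary, so that $N_E$ contains $N_K$ and $N_J$.

Choose a map $E\to S^1$ of degree one on the meridian. A generic level set of its lift shows that $v_K$ and $v_J$ have the same image $v\in H_3(N_E)$.

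The side boundary of $\widetilde E$ deformation retracts to each of $\partial\widetilde X_K$ and $\partial\widetilde X_J$. So (R2) gives $\pi_1N_J\cong\pi_1N_E$. Likewise, Lemma 3.1 shows that every representation of $\pi_1N_K$ in $\mathrm{Spin}(m)$ extends to $\pi_1N_E$. By naturality,
$$S_m(J)=S_m(N_E,v)=S_m(K).$$

For additivity, let $K$ and $J$ be arbitrary surface knots. The space $\widetilde X_{K\#J}$ is the union of $\widetilde X_K$ and $\widetilde X_J$ along a copy of $D^2\times\mathbb R$ in their boundaries. Let $N'$ be the union of $N_K$ and $N_J$ along $\operatorname{Cone}(D^2\times\mathbb R)$. Then $N'\simeq N_K\vee N_J$.

The space $N'$ is also obtained from $N_{K\#J}$ by attaching this contractible cone along
$$(D^2\times\mathbb R)\cup\operatorname{Cone}(S^1\times\mathbb R)\simeq S^2.$$
So the inclusion $N_{K\#J}\subset N'$ identifies $\pi_1N_{K\#J}$ with $\pi_1N_K*\pi_1N_J$. It sends $v_{K\#J}$ to $v_K+v_J$. A representation of a free product is an arbitrary pair of representations of the factors, so $S_m(K\#J)=S_m(K)+S_m(J)$. ∎

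## 4. Chern–Simons invariants detect nonfree 3-manifold groups

**Theorem 4.1.** Let $Y$ be a closed connected oriented 3-manifold. Then $S_m(Y)=\{0\}$ for all $m\geq5$ if and only if $Y\cong\#^g(S^1\times S^2)$ for some $g\geq 0$.

We first find a nonzero invariant on a finite cover and then push it down to $Y$.

**Lemma 4.2.** If $p:Y'\to Y$ is a connected cover of finite degree $\ell$, then $S_8(Y')\subset S_{8\ell}(Y)-S_{8\ell}(Y)$.

*Proof.* Let $s\in S_8(Y')$ be the value of a flat connection. Its bundle is trivial because $B\mathrm{Spin}(8)$ is 3-connected. Join the trivial connection to this flat connection by a path $\mathbb A$.

Push the associated connections on $Y'\times\mathbb R^8$ forward by $p$. This gives a path $p_*\mathbb A$ of orthogonal connections, flat at both ends, on the bundle
$$\xi=(p_*\underline{\mathbb R})^{\oplus8}\to Y.$$
Since $w(\xi)=w(p_*\underline{\mathbb R})^8=1$, we may choose a spin structure on $\xi$. The path then lifts to a path of $\mathrm{Spin}(8\ell)$ connections with flat endpoints.

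Locally, $p_*\mathbb A$ is the direct sum of the connections on the sheets. Thus
$$\int_{I\times Y}p_1(p_*\mathbb A)=\int_{I\times Y'}p_1(\mathbb A).$$
By (C3), the values of the two endpoints differ by $s$. ∎

**Lemma 4.3.** If $\pi_1Y$ is cyclic of prime order $p$, then $S_8(Y)\neq\{0\}$.

*Proof.* Let $\chi$ be a faithful character of $\mathbb Z/p$. Let $\rho$ be $\chi\oplus\bar\chi:\mathbb Z/p\to SU(2)$ followed by the standard map $SU(2)\to\mathrm{Spin}(8)$. Its class $\lambda$ is $-c_2=c_1(\chi)^2$, which generates $H^4(\mathbb Z/p;\mathbb Z)$.

By (C2), $\hat\lambda(\rho)$ is nonzero in
$$H^3(\mathbb Z/p;\mathbb R/\mathbb Z)=\operatorname{Hom}(H_3(\mathbb Z/p),\mathbb R/\mathbb Z).$$
Since $\pi_2Y=0$, the map $H_3(Y)\to H_3(\mathbb Z/p)$ is onto. So $\hat\lambda(\rho)$ is nonzero on $[Y]$. ∎

**Lemma 4.4.** If $\alpha_1\alpha_2\alpha_3\ne0$ for some $\alpha_i\in H^1(Y;\mathbb F)$, then $\frac12\in S_8(Y)$.

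*Proof.* Let $\Pi=(\mathbb Z/2)^3$, so that $H^*(\Pi;\mathbb F)=\mathbb F[x,y,z]$. The real regular representation of $\Pi$ has total Stiefel–Whitney class $\prod_{a\in H^1(\Pi;\mathbb F)}(1+a)$. Expanding gives $w_1=w_2=0$ and
$$w_4=x^4+y^4+z^4+x^2y^2+y^2z^2+z^2x^2+xyz(x+y+z)=Sq^1u,$$
where
$$u=x^3+y^3+z^3+x^2y+y^2z+z^2x+xyz.$$
Since $w_1=w_2=0$, the representation lifts to a homomorphism $\rho:\Pi\to\mathrm{Spin}(8)$.

The Bockstein $H^3(\Pi;\mathbb R/\mathbb Z)\to H^4(\Pi;\mathbb Z)$ is an isomorphism. The latter group has exponent two, so it injects into $H^4(\Pi;\mathbb F)$. The composite sends $\hat\lambda(\rho)$ to $w_4$ and sends $\frac12u$ to $Sq^1u$. Therefore $\hat\lambda(\rho)=\frac12u$.

For $\varepsilon\in\{0,1\}^3$, the classes $\varepsilon_i\alpha_i$ define a homomorphism $\pi_1Y\to\Pi$. Composing it with $\rho$ gives the value
$$\tfrac12\langle u(\varepsilon_1\alpha_1,\varepsilon_2\alpha_2,\varepsilon_3\alpha_3),[Y]\rangle\in\{0,\tfrac12\}.$$
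In the sum of these eight values, every monomial of $u$ except $xyz$ contributes an even number of times. The sum is therefore $\frac12\langle\alpha_1\alpha_2\alpha_3,[Y]\rangle=\frac12$. So one of the values is $\frac12$. ∎

**Lemma 4.5.** If $Y$ is irreducible and $\pi_1Y$ is infinite, then some finite cover of $Y$ satisfies the hypothesis of Lemma 4.4.

*Proof.* The manifold $Y$ is aspherical. We claim that $\pi=\pi_1Y$ contains a closed orientable surface group $H$ of positive genus all of whose finite-index subgroups are separable in $\pi$. Here *separable* means closed in the profinite topology. By geometrization, one of three cases holds.

* $Y$ is hyperbolic. Then $\pi$ contains a closed surface group of genus at least two [KM], and every finitely generated subgroup of $\pi$ is separable [A].
* $Y$ is Seifert fibered. Then $\pi$ contains $\mathbb Z^2$, and every finitely generated subgroup of $\pi$ is separable [Sc].
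* $Y$ contains an incompressible torus. Then $\pi$ contains $\mathbb Z^2$. Since $Y$ is Haken, every abelian subgroup of $\pi$ is separable [H].

This proves the claim.

Let $H^0$ be the kernel of $H\to H_1(H;\mathbb F)$. Choose representatives $g_1,\dots,g_s$ for its nontrivial cosets in $H$. By separability, there is a finite quotient $f$ of $\pi$ with $f(g_i)\notin f(H^0)$ for all $i$. Then $H\cap\ker f\subset H^0$.

It follows that $H\to H_1(H;\mathbb F)$ factors through $f(H)$. It therefore extends to the finite-index subgroup $\Gamma=f^{-1}(f(H))$ of $\pi$. Hence $H^1(\Gamma;\mathbb F)\to H^1(H;\mathbb F)$ is onto.

We can now choose $\alpha_1,\alpha_2\in H^1(\Gamma;\mathbb F)$ whose product is nonzero on $H$. The finite cover $Y'$ corresponding to $\Gamma$ is a $K(\Gamma,1)$, so $\alpha_1\alpha_2\neq0$ on $Y'$. Poincaré duality supplies $\alpha_3$. ∎

*Proof of Theorem 4.1.* If $Y\cong\#^g(S^1\times S^2)$, its representation space $\mathrm{Spin}(m)^g$ is connected, so $S_m(Y)=\{0\}$.

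Otherwise, the prime decomposition and the Poincaré conjecture give an irreducible summand $Y_1$ of $Y$ with $\pi_1Y_1\ne1$. The degree-one collapse $Y\to Y_1$ shows that $S_m(Y_1)\subset S_m(Y)$.

Some finite cover $Y'$ of $Y_1$ has $S_8(Y')\ne\{0\}$. If $\pi_1Y_1$ is finite, take the cover corresponding to a subgroup of prime order and use Lemma 4.3. If it is infinite, use Lemmas 4.4 and 4.5. Lemma 4.2 now gives $S_m(Y_1)\neq\{0\}$ for some $m$. ∎

*Proof of Theorem A.* Propositions 2.1 and 3.2 give the homomorphism and part 1. Part 2 follows from (2) and Theorem 4.1, since $T(K)=\operatorname{Tors}H_1(Y)$ vanishes when $Y\cong\#^g(S^1\times S^2)$. ∎

*Proof of Corollary B.* The target of $\Psi$ has no nontrivial unit, so $\Psi$ is trivial on invertible knots. The first assertion follows from Theorem A and Cochran's theorem.

For $|n|\geq2$, the manifold $\Sigma_{|n|}(k)$ is the connected sum of the branched covers of the prime summands of $k$. These covers are irreducible by the equivariant sphere theorem (see [P]). They are not simply connected by the Smith conjecture [MB]. Hence $\Sigma_{|n|}(k)\not\cong\#^g(S^1\times S^2)$, and $\Psi(\tau^nk)$ is nontrivial. ∎

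## 5. Floer homology of the fiber

From now on all surface knots are 2-knots.

### 5.1 Background

Write $HF$ for either $\widehat{HF}$ or $HF^+$, summed over spin$^c$ structures. Three-manifolds are connected and based. Cobordisms are connected and carry a path between the basepoints. We use the following facts from [OS1, OS2], with naturality supplied by [JTZ, Zem].

**(F1)** A cobordism $W$ and a class $\omega\in\bigwedge^*(H_1(W)/\mathrm{Tors})\otimes\mathbb F$ induce a map $F_W(\omega\otimes\cdot)$ on $HF$, obtained by summing over $\mathrm{Spin}^c(W)$. These maps are functorial, with the classes $\omega$ multiplying under composition. We write $F_W$ when $\omega=1$. Mapping cylinders induce isomorphisms. A torsion spin$^c$ structure contributes to $F_W$ a map of degree $-(2\chi(W)+3\sigma(W))/4$.

**(F2)** Let $\mathcal E=\bigwedge^*_{\mathbb F}(e_1,\dots,e_n)$, with $\bigwedge^k$ in grading $n/2-k$. Then
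$$HF(Y\,\#^n(S^1\times S^2))=HF(Y)\otimes\mathcal E.$$
This group is supported in the spin$^c$ structures that are torsion on the new summands. The circle in the $j$th summand acts by multiplication by $e_j$. The 1-handle cobordism induces $x\mapsto x\otimes1$. The 3-handle cobordism induces $x\otimes\xi\mapsto(\int\xi)\,x$, where $\int\xi$ is the coefficient of $e_1\cdots e_n$.

We also need a surgery formula, stated for $\widehat{HF}$ in [DLVW, Proposition 7.2].

**(F3)** If $W$ is obtained from $W'$ by surgery on framed loops $\gamma_1,\dots,\gamma_n$ away from the path, then
$$F_W=F_{W'}(\gamma_1\wedge\dots\wedge\gamma_n\otimes\cdot).$$

Here is a derivation for both versions, one loop at a time. Join the loop to the incoming end $V$ by an arc. A neighborhood of the union is $(V\times I)\natural(S^1\times B^3)$. With the class of the loop inserted, it induces $x\mapsto x\otimes e_1$.

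Surgery replaces this piece by $(V\times I)\natural(D^2\times S^2)$. The image of the new map is killed by $e_1$, because the corresponding circle now bounds. Following the new map by $\int$ gives the identity, because a 3-handle cancels the 2-handle. So the new map is also $x\mapsto x\otimes e_1$, and (F3) follows from functoriality.

### 5.2 The stable image

Let $M_K=X_K\cup(S^1\times B^3)$ be the result of surgery on $K$. It is a homology $S^1\times S^3$. Orient the core circle $c$ as a meridian.

A *section* is a closed connected cooriented 3-manifold $V\subset M_K$ that meets $c$ transversely in one positive point. Any connected Seifert hypersurface, capped off, is a section. Cutting $M_K$ along $V$ gives a cobordism $W_V$ from $V$ to itself, with path given by $c$. The cover $\widetilde M_K$ is a bi-infinite chain of copies of $W_V$.

Suppose that an endomorphism $F$ is the direct sum of a nilpotent map and an automorphism. We call the summand $\bigcap_k\operatorname{im}F^k$ on which it is an automorphism its *stable image*. In finite dimensions such a decomposition always exists, and the dimension of the stable image is the number of nonzero eigenvalues, counted with multiplicity.

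Let $V,V'$ be two sections. Choose lifts to $\widetilde M_K$ and an integer $a>0$ so that $V$, $V'$, $t^aV$ are disjoint and occur in this order. Let $C$ be the region from $V$ to $V'$, and let $D$ be the region from $V'$ to $t^aV$. Then
$$F_DF_C=F_{W_V}^{\,a},\qquad F_CF_D=F_{W_{V'}}^{\,a}. \tag{3}$$
Hence $F_C$ and $F_D$ restrict to isomorphisms between the two stable images whenever both are defined. In particular, the dimension $\nu(K)$ of the stable image of $F_{W_V}$ on $\widehat{HF}(V)$ does not depend on $V$.

### 5.3 A normal form for ribbon concordances

Fix a ribbon concordance $K\to J$ and a section $Y\subset M_K$. For a given $n$, let $V=Y\,\#^n(S^1\times S^2)$. Let $W'$ be the cobordism from $V$ to itself formed by $n$ 3-handles, then $W_Y$, then $n$ 1-handles. We have
$$H_1(W')=H_1(W_Y)\oplus\mathbb Z\langle a_1,\dots,a_n\rangle\oplus\mathbb Z\langle b_1,\dots,b_n\rangle,$$
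where $a_j$ and $b_j$ are the new circles at the incoming and outgoing ends.

**Lemma 5.1.** For some $n$, the manifold $V$ is a section of $M_J$, and $W_V$ is obtained from $W'$ by surgery on $n$ loops away from the path. Write their homology classes as
$$\gamma_i=\eta_i+\sum_j(P_0)_{ij}a_j+\sum_j(P_1)_{ij}b_j,\qquad\eta_i\in H_1(W_Y).$$
Then $P_0+tP_1$, with relations as rows, presents the module $Q$ of (1), and $\det(P_0+P_1)=\pm1$.

*Proof.* Fill in the side boundary of $E$ with $S^1\times B^3\times I$. This gives a five-dimensional cobordism $Z$ from $M_K$ to $M_J$, with equally many 1- and 2-handles, all attached away from $c$.

Move both feet of each 1-handle into a small ball centered on $Y$ near the basepoint, using disjoint balls for different handles. The middle level is
$$M'=M_K\,\#^n(S^1\times S^3),\qquad \pi_1M'=\pi_1M_K*\langle z_1,\dots,z_n\rangle.$$
Put $t=[c]$. Sliding one foot of a handle around a parallel of $c$ multiplies $z_j$ by $t^{\pm1}$. So we may assume that every $z_j$ is zero in $H_1(Z)=\mathbb Z$.

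The group $\pi_1M_K$ is generated by $t$ and the image $\Gamma$ of $\pi_1W_Y$, and $\Gamma$ maps to zero in $H_1(Z)$. Each attaching word of a 2-handle is also zero in $H_1(Z)$. After conjugation, it is therefore a product of elements $t^kgt^{-k}$ with $k\ge0$ and $g\in\Gamma\cup\{z_j^{\pm1}\}$.

For each letter $g$ that occurs, introduce finitely many new generators $g_0,g_1,\dots$, with relations
$$g_0=g,\qquad g_{k+1}=tg_kt^{-1}.$$
Each new generator and its relation are realized by a cancelling pair of a 1-handle and a 2-handle. Slide the old 2-handles over the new ones to replace each $t^kgt^{-k}$ by $g_k$. Now rename all the 1-handle generators $z_1,\dots,z_n$. Every attaching word lies in the subgroup generated by $\Gamma$, the $z_j$, and the $tz_jt^{-1}$.

Form the connected sum of pairs
$$(M',V)=(M_K,Y)\,\#^n(S^1\times S^3,\ S^1\times S^2),$$
where $S^2\subset S^3$ is the equator. Cutting $S^1\times S^3$ along $S^1\times S^2$ gives two copies of $S^1\times B^3$. So cutting $M'$ along $V$ gives $W'$.

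The image of $\pi_1W'$ in $\pi_1M'$ is the subgroup generated by $\Gamma$, the $z_j$, and the $tz_jt^{-1}$. Thus the attaching circles can be homotoped into the interior of $W'$. In a 4-manifold, general position makes this homotopy an isotopy that avoids $c$. Surgery on the circles gives $M_J$, with $V$ and $W_V$ as claimed.

For this handle decomposition, the boundary matrix of $(\widetilde Z,\widetilde M_K)$ is $P_0+tP_1$. Its cokernel is $H_1(\widetilde Z,\widetilde M_K)=Q$. Finally, $H_*(Z,M_K)=0$ gives $\det(P_0+P_1)=\pm1$. ∎

### 5.4 The cobordism map

Work mod $2$ and put $\bar\gamma_i=\gamma_i-\eta_i$. For $I\subset\{1,\dots,n\}$ define $\Phi_I:\mathcal E\to\mathcal E$ by
$$\Phi_I(\xi)=\Big(\int_a\xi(a)\prod_{i\notin I}\bar\gamma_i\Big)\Big|_{b=e}.$$
Here products are taken in the exterior algebra on the $a_j$ and $b_j$, and $\int_a$ extracts the coefficient of $a_1\cdots a_n$. The map $\Phi_I$ lowers exterior degree by $|I|$.

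Let $\eta_I=\bigwedge_{i\in I}\eta_i$. Lemma 5.1 and (F1)–(F3) give
$$F_{W_V}=\sum_I F_{W_Y}(\eta_I\otimes\cdot)\otimes\Phi_I. \tag{4}$$
Put $\Phi=\Phi_\emptyset$ and $r=\dim_{\mathbb F}(Q\otimes_{\mathbb Z}\mathbb F)$.

**Lemma 5.2.** The stable image $L$ of $\Phi$ is graded. Its Poincaré polynomial is $q^u(1+q)^r$, for some $u\in\frac12\mathbb Z$ that depends only on $P_0$ and $P_1$.

*Proof.* An invertible $\mathbb F$-linear change of the $\bar\gamma_i$ preserves their product. We may therefore assume $P_0+P_1=1$ over $\mathbb F$.

Let $\beta_1,\dots,\beta_n\in\overline{\mathbb F}$ be the eigenvalues of $P_1$. Then
$$\det(P_0+tP_1)=\prod_i(1+\beta_i+t\beta_i).$$
The integer $r$ is the number of nonzero roots of this polynomial. So it is the number of indices $i$ with $\beta_i\notin\{0,1\}$.

We claim that the eigenvalues of $\Phi$ on $\bigwedge^k$ are
$$\prod_{i\in B}\beta_i\prod_{i\notin B}(1+\beta_i),\qquad B\subset\{1,\dots,n\},\quad |B|=k. \tag{5}$$
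To prove this, let $P_1$ be any matrix over $\overline{\mathbb F}$ and put $P_0=1+P_1$. Suppose first that $P_0$ is invertible, and set $\Theta=P_0^{-1}P_1$. Then
$$\prod_i\bar\gamma_i=(\det P_0)\prod_i\big(a_i+(\Theta b)_i\big).$$
Multiplying this product by $a_i$ has the same effect as multiplying it by $(\Theta b)_i$. Hence $\Phi(\xi)=(\det P_0)\,\xi(\Theta e)$. The eigenvalues of $\Theta$ are $\beta_i/(1+\beta_i)$, so (5) holds in this case.

The resulting identity of characteristic polynomials is polynomial in the entries of $P_1$. It holds on a Zariski dense set, and therefore for every $P_1$. This proves the claim.

An eigenvalue in (5) is nonzero exactly when $B$ contains every index with $\beta_i=1$ and no index with $\beta_i=0$. The other $r$ indices are unconstrained, which proves the lemma. ∎

*Proof of Theorem C(1).* Define
$$b(K)=\dim_{\mathbb F}\big((\mathcal A(K)/T(K))\otimes_{\mathbb Z}\mathbb F\big),\qquad h(K)=2^{-b(K)}\nu(K).$$
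The number $b(K)$ is finite because $t-1$ is onto on $\mathcal A(K)$.

Let $K\to J$ be a ribbon concordance. By (4), the map $F_{W_V}$ on $\widehat{HF}(V)$ is block triangular with respect to exterior degree, with diagonal part $F_{W_Y}\otimes\Phi$. Counting nonzero eigenvalues gives $\nu(J)=2^r\nu(K)$.

By (1), there is an exact sequence
$$0\to\mathcal A(K)/T(K)\to\mathcal A(J)/T(J)\to Q\to0.$$
It remains exact mod $2$ because $Q$ has no $\mathbb Z$-torsion. Hence $b(J)=b(K)+r$, and so $h(J)=h(K)$.

If $K$ is fibered with closed fiber $Y$, then $W_Y$ is a mapping cylinder and $\mathcal A(K)=H_1(Y)$. Thus $\nu(K)=\dim\widehat{HF}(Y)$ and $b(K)=b_1(Y)$. ∎

### 5.5 Proof of Theorem C(2)

Choose ribbon concordances $K_0\to J\leftarrow K_1$. Applying Lemma 5.1 to the two fibers gives sections
$$V_i=Y_i\,\#^{n_i}(S^1\times S^2)\subset M_J,\qquad i=0,1.$$
We identify $\mathrm{Spin}^c(Y_i)$ with the set of torsion spin$^c$ structures on $V_i$. By (F2), these support $HF^+(V_i)$.

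The group $H_1(W_{Y_i})$ is finite, so only the term $I=\emptyset$ survives in (4). Thus
$$F_{W_{V_i}}=F_{W_{Y_i}}\otimes\Phi^{(i)}$$
on $HF^+(V_i)$, where $\Phi^{(i)}$ is the map $\Phi$ for $K_i\to J$. The first factor is an automorphism. So the stable image is defined, and it equals
$$\mathcal H_i=\bigoplus_{\mathfrak s\in\mathrm{Spin}^c(Y_i)}HF^+(Y_i,\mathfrak s)\otimes L_i.$$
Here $L_i$ has Poincaré polynomial $q^{u_i}(1+q)^{r_i}$. Every summand is nonzero.

By (3), there are regions $C,D\subset\widetilde M_J$ that induce $\mathbb F[U]$-isomorphisms
$$F_C:\mathcal H_0\to\mathcal H_1,\qquad F_D:\mathcal H_1\to\mathcal H_0.$$
It remains to control the spin$^c$ structures and the gradings.

**Step 1: only torsion spin$^c$ structures contribute.** Since $H_2(M_J)=0$, the map $t-1$ is onto on the finitely generated $\mathbb Q[t^{\pm1}]$-module $H_2(\widetilde M_J;\mathbb Q)$. This module is therefore finite-dimensional over $\mathbb Q$. It is carried by a compact set, and also by a disjoint translate of that set. So the intersection form of $\widetilde M_J$ vanishes.

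Let $W$ be any region of $\widetilde M_J$ between two disjoint lifts of $V_0$ or $V_1$. Its intersection form vanishes. Consequently $\sigma(W)=0$, and $H^2(W;\mathbb Q)\to H^2(\partial W;\mathbb Q)$ is injective. A spin$^c$ structure on $W$ that is torsion on the boundary is therefore torsion. By (F1), $F_C$ is homogeneous of degree $-\chi(C)/2$.

**Step 2: the bijection.** For a region $W$ as in Step 1, let $R_W$ be the relation formed by the pairs of boundary restrictions of torsion spin$^c$ structures on $W$. By Step 1, gluing two regions composes their relations.

A torsion spin$^c$ structure on $W_{V_i}$ is torsion on the boundary $S^1\times S^2$ of each surgery region. It therefore gives a spin$^c$ structure on the unsurgered cobordism $W'$ with the same boundary restrictions. Restricting to the mapping cylinder $W_{Y_i}\subset W'$ shows that $R_{W_{V_i}}$ lies in the graph of the bijection $\phi_i$ induced by the monodromy. Hence
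$$R_D\circ R_C\subset\operatorname{graph}(\phi_0^a),\qquad R_C\circ R_D\subset\operatorname{graph}(\phi_1^a).$$

The maps $F_C$ and $F_D$ are isomorphisms between $\mathcal H_0$ and $\mathcal H_1$, and all summands are nonzero. So $R_C$ and $R_D$ each project onto both of their factors.

Suppose that $(\mathfrak s,\mathfrak u)$ and $(\mathfrak s',\mathfrak u)$ lie in $R_C$. Choose $(\mathfrak u,\mathfrak v)\in R_D$. Then $\phi_0^a\mathfrak s=\mathfrak v=\phi_0^a\mathfrak s'$, so $\mathfrak s=\mathfrak s'$.

Suppose instead that $(\mathfrak s,\mathfrak u)$ and $(\mathfrak s,\mathfrak u')$ lie in $R_C$. Choose $(\mathfrak w,\mathfrak s)\in R_D$. Then $\mathfrak u=\phi_1^a\mathfrak w=\mathfrak u'$.

Thus $R_C$ is the graph of a bijection $\psi$. This bijection is affine, because $R_C$ is an orbit of the image of $\operatorname{Tors}H^2(C)$ in $H^2(Y_0)\oplus H^2(Y_1)$.

**Step 3: cancellation.** For each $\mathfrak s$ we now have an isomorphism of degree $-\chi(C)/2$,
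$$HF^+(Y_0,\mathfrak s)\otimes L_0\cong HF^+(Y_1,\psi\mathfrak s)\otimes L_1.$$
In each spin$^c$ structure, $HF^+$ of a rational homology sphere is a direct sum of one tower $\mathbb F[U^{\pm1}]/U\mathbb F[U]$ and finitely many finite cyclic modules. The multiplicities and gradings of such summands are isomorphism invariants.

Counting towers gives $r_0=r_1$. For each type of summand, record its multiplicities by grading as an element of the integral domain $\mathbb Z[q^{\mathbb Q}]$, and cancel $(1+q)^{r_0}$. We obtain an isomorphism
$$HF^+(Y_0,\mathfrak s)\cong HF^+(Y_1,\psi\mathfrak s)$$
of degree $\delta=u_0-u_1-\chi(C)/2$. This degree is independent of $\mathfrak s$.

**Step 4: $\delta=0$.** Comparing the bottom gradings of the towers gives
$$\sum_{\mathfrak u}d(Y_1,\mathfrak u)-\sum_{\mathfrak s}d(Y_0,\mathfrak s)=|H_1(Y_0)|\,\delta. \tag{6}$$
Now reverse the orientations of all the ambient manifolds, keeping the orientation of $c$ and the coorientations of the sections. The same argument applies to $-Y_0$ and $-Y_1$. The matrices in Lemma 5.1 and the number $\chi(C)$ are unchanged, so $\delta$ is unchanged.

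But $d(-Y,\mathfrak s)=-d(Y,\mathfrak s)$ [OS3], so the left side of (6) changes sign. Hence $\delta=0$. ∎

### 5.6 Proof of Corollary D

Greene [Gr, Theorem 1.1 and §1.1] proved that the following are equivalent for alternating knots $k,k'$:

* $k$ and $k'$ are mutants;
* $\Sigma_2(k)\cong\Sigma_2(k')$ as oriented manifolds;
* there is an affine bijection between their sets of spin$^c$ structures that preserves $d$-invariants.

If $\tau^2k$ and $\tau^2k'$ are 0-concordant, Theorem C(2) gives the third condition. This proves the first assertion.

Now let $k_1,\dots,k_s$ be nontrivial prime alternating knots in distinct mutation classes. Suppose that $\#_i\, m_i\,\tau^2k_i$ is 0-concordant to $\#_i\, m_i'\,\tau^2k_i$, where $m_i,m_i'\geq0$. These 2-knots are fibered. Their closed fibers are the double branched covers of the alternating knots $\#_i\,m_ik_i$ and $\#_i\,m_i'k_i$. Theorem C(2) and Greene's theorem give
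$$\#_i\,m_i\,\Sigma_2(k_i)\cong\#_i\,m_i'\,\Sigma_2(k_i).$$
The oriented manifolds $\Sigma_2(k_i)$ are irreducible and different from $S^3$. They are pairwise distinct by Greene's theorem. Uniqueness of the prime decomposition gives $m_i=m_i'$ for all $i$.

Finally, nontrivial two-bridge knots are prime and alternating. By Schubert's classification, they are determined by their oriented double branched covers, so distinct ones lie in distinct mutation classes. ∎
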